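\documentclass[11pt]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{The diameter of the Hurwitz graph on noncrossing chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A18, 05C12, 20F55, 51E24.}
\keywords{noncrossing partitions, Hurwitz action, buildings, planar separators}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\begin{abstract}
The maximal chains of noncrossing partitions of a finite Coxeter group form a connected graph,
in which two chains are adjacent when they differ in one element. Adin and Roichman conjectured
that its diameter in type $A_n$ is $\binom n2+O(n)$. We show that the diameter is
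$\binom n2+\Theta(n^{3/2})$ in each of the types $A_n$, $B_n$ and $D_n$. So the conjectured leading
term is correct, but the conjecture is false. The upper bound comes from the planar separator theorem.
The lower bound comes from an inequality on flags of subspaces, applied to an explicit pair of
noncrossing trees.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an irreducible finite Coxeter group of rank $n$, with Coxeter number $h$. Deligne
\cite{deligne} established two facts about the factorizations of a Coxeter element into $n$
reflections: there are $n!\,h^n/|W|$ of them, and any two are related by a sequence of Hurwitz moves.
These factorizations are also the maximal chains of noncrossing partitions \cite{chapoton}.
The first fact has many refinements, such as the one by Josuat-Verg\`es \cite{josuat}, which compares
each chain with the chains of interval partitions. This article is about the quantitative form of the second
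fact: how many moves are needed?

The question was raised by Adin and Roichman \cite{adin}, who introduced the \emph{Hurwitz graph}
$H(W)$ on maximal chains in type $A_n$. They showed that its radius is $\binom n2$ and that its diameter is at most
$\frac32\binom n2$, and they conjectured that the diameter exceeds the radius by at most a linear term.
Heller and Schwer \cite{heller} studied the graph through its embedding in a spherical building, whose
diameter is $\binom n2$. To our knowledge, even the leading term of $\diam H(A_n)$ was unknown.
We determine it, together with the order of the next term.

\begin{theo}\label{main}
There is a constant $c_0>0$ such that, if $W$ has type $A_n$, $B_n$ or $D_n$ and $n$ is large enough,
\[
  \binom n2+c_0\,n^{3/2}\;\le\;\diam H(W)\;\le\;\binom n2+38\,n^{3/2}.
\]
In particular, the conjecture of Adin and Roichman is false.
\end{theo}

The exponent $3/2$ comes from planarity. A chain is encoded by a noncrossing tree, and two such trees,
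drawn on the two sides of a circle, form a planar graph. We first use (in Section~\ref{secupper}) the small
separators of this graph to route any two chains through a chain with only one nontrivial block.

We then turn to the lower bound. We show (in Section~\ref{secflags}) that a single subspace met along a path
between two opposite flags can force a long detour, and we construct (in Section~\ref{secpair}) two chains,
whose trees form two grids, such that every path between them meets such a subspace.
Appendix~\ref{appen} deduces the remaining ranks and types.

We do not determine the coefficient of $n^{3/2}$. Our constant $c_0$ is extremely small, so the proof gives no
counterexample of moderate rank.

\section{Definitions}

Let $c$ be a Coxeter element of $W$, and $NC(W)$ the interval from the identity to $c$ in the absolute
order \cite{bessis}. A \emph{chain} is a maximal chain $\Pi=(\pi_0,\dots,\pi_n)$ of $NC(W)$.
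Equivalently, it is the factorization $c=t_1\cdots t_n$ into the reflections $t_s=\pi_{s-1}^{-1}\pi_s$.

\begin{defi}
The \emph{Hurwitz graph} $H(W)$ has the chains as vertices, two chains being adjacent if they differ in exactly
one element. Its graph distance is denoted by $d$.
\end{defi}

A \emph{Hurwitz move} replaces two consecutive factors $(t,u)$ with $(u,utu)$ or $(tut,t)$. Each move is an
edge of $H(W)$. In types $A$ and $D$ each edge is a move, and in type $B$ an edge takes at most two moves.

We use the standard models \cite{reiner}. In type $A_n$, the elements of $NC(W)$ are the noncrossing partitions
of the \emph{letters} $0,1,\dots,n$ placed on a circle, and we call the block of $0$ the \emph{zero block}.
In type $B_n$, they are the noncrossing partitions of $1,\dots,n,-1,\dots,-n$ that are invariant under
negation, and the zero block is the block $b=-b$, if there is one.

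In type $A$, the factors $t_1,\dots,t_n$, drawn as chords, form a noncrossing tree \cite{goulden}.
Conversely, take a noncrossing spanning tree and any total order on its edges. The connected components of
the first $s$ edges form a noncrossing partition of rank $s$, so we obtain a chain.

Two complete flags $F$, $F'$ of an $n$-dimensional vector space always have a common adapted basis.
Let $\delta(F,F')$ be the number of pairs of basis vectors that $F$ and $F'$ list in different orders.
This is the gallery distance in the building of flags \cite{abramenko}. So it satisfies the triangle
inequality, and it equals $1$ when the flags differ in one subspace. The flags are \emph{opposite} if
$F_t\oplus F'_{n-t}$ is the whole space for all $t$, and then $\delta(F,F')=\binom n2$.

In type $A_n$, let $V\subset\mathbb R^{n+1}$ be the space of vectors with sum zero. To a partition we attach the span of
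the $e_a-e_b$ where $a$ and $b$ are in the same block. Each chain then becomes a complete flag of $V$, as in
\cite{haettel,heller}, and
\begin{equation}\label{building}
  d(\Pi,\Omega)\ge\delta(\Pi,\Omega).
\end{equation}

\section{Chains with one block and the upper bound}
\label{secupper}

In this section, $W$ has type $A_n$ or $B_n$, and $[n]=\{1,\dots,n\}$.

\begin{defi}
A \emph{class} of $\pi\in NC(W)$ is a set $\{|a|:a\in b\}$, where $b$ is a block other than the zero block.
\end{defi}

The classes are disjoint subsets of $[n]$, and there are $n-s$ of them when $\pi$ has rank $s$.
At step $s$ of a chain $\Pi$, that is, from $\pi_{s-1}$ to $\pi_s$, either one class disappears or two
classes merge. In the second case, $t_s$ exchanges two letters $a,b$ with $|a|$ in one class and $|b|$ in the other.
We call $\{|a|,|b|\}$ the \emph{edge} of the step. These edges form a graph $\Gamma(\Pi)$ on $[n]$.

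\begin{lemm}\label{planar}
For any two chains $\Pi$ and $\Omega$, there is an enumeration $v_1,\dots,v_n$ of $[n]$ with the following property.
For each $t$, at most $15.5\sqrt n$ of the letters $v_1,\dots,v_t$ have a neighbour in
$\Gamma(\Pi)\cup\Gamma(\Omega)$ among $v_{t+1},\dots,v_n$.
\end{lemm}

\begin{proof}
The graph $\Gamma(\Pi)$ can be drawn without crossings in a disc with $1,\dots,n$ in order on the boundary.
This is clear in type $A$. In type $B$, exactly one factor is a short reflection $(a,-a)$. Indeed, $c$ has an odd
number of sign changes, and at least $n-1$ factors are needed to get an $n$-cycle on absolute values. So
we have a factorization of a $2n$-cycle into $2n-1$ transpositions, whose chords form a centrally symmetric
noncrossing tree. Remove the diameter and apply $z\mapsto z^2$ to get the drawing.

Drawing $\Gamma(\Omega)$ outside the disc shows that the union is planar. By the theorem of Lipton and Tarjan
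\cite{lipton}, its vertices split into sets $S,S',S''$ such that $|S|\le\sqrt{8n}$, the sets $S'$ and $S''$ have at most
$2n/3$ elements, and no edge joins $S'$ to $S''$. List $S$ first, then $S'$ and $S''$ recursively.
This gives the bound $\sqrt{8n}\sum_{i\ge0}(2/3)^{i/2}<15.5\sqrt n$.
\end{proof}

\begin{defi}
Let $v=(v_1,\dots,v_n)$ be an enumeration of $[n]$. Let $\zeta_j$ be the partition with zero block
$\{0,v_1,\dots,v_j\}$ in type $A$, or $\{\pm v_1,\dots,\pm v_j\}$ in type $B$, all other blocks being singletons.
We denote by $\Pi_v$ the chain $(\zeta_0,\dots,\zeta_n)$, and by $\bar v$ the reversed enumeration.
\end{defi}

In type $A$, the $\Pi_v$ are the Kreweras complements of the chains of interval partitions in \cite{josuat}.

Fix $\Pi$ and $v$. At step $s$, exactly one letter $v_i$ ceases to be the first element of a class in the order $v$,
and we set $f(s)=i$. Likewise, let $g(s)$ be the index of the letter that ceases to be the last element of a class.
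Both $f$ and $g$ are permutations of $[n]$.

\begin{lemm}\label{sort}
We have $d(\Pi,\Pi_v)\le\inv(f)$ and $d(\Pi,\Pi_{\bar v})\le\binom n2-\inv(g)$.
\end{lemm}

\begin{proof}
To \emph{isolate} a letter $a$ in a partition is to make it a singleton, together with $-a$ in type $B$.
This preserves being noncrossing. We isolate $v_n,v_{n-1},\dots,v_2$ in turn.

Suppose we have reached a chain $(\sigma_0,\dots,\sigma_j=\zeta_j,\zeta_{j+1},\dots,\zeta_n)$, where
$\sigma_0,\dots,\sigma_j$ are the distinct partitions obtained from the $\pi_s$ by isolating $v_{j+1},\dots,v_n$.
Their $j$ steps correspond, in order, to the steps $s$ of $\Pi$ with $f(s)\le j$. Let $k$ be minimal such that $v_j$
is not a singleton of $\sigma_k$. This step corresponds to $s=f^{-1}(j)$, so
\[
  j-k=\#\{s>f^{-1}(j)\,:\,f(s)<j\}.
\]
Let $\sigma_i^-$ be $\sigma_i$ with $v_j$ isolated. It has rank $i-1$ for $i\ge k$, and $\sigma_k^-=\sigma_{k-1}$.
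For $i=k,\dots,j-1$ in turn, replace $\sigma_i$ with $\sigma_{i+1}^-$. Both lie between $\sigma_i^-$ and
$\sigma_{i+1}$, so each replacement is an edge of $H(W)$. After these $j-k$ edges we are in the same situation with
$j-1$ in place of $j$. Summing over $j$ gives the first bound.

For $\bar v$, the permutation $f$ is replaced with $s\mapsto n+1-g(s)$, whence the second bound.
\end{proof}

The idea of removing one letter at a time goes back to \cite{adin}, see also the universal vertices of \cite{haettel}.
The new point is that $f$ and $g$ are close when $v$ is well chosen.

\begin{lemm}\label{reverse}
Suppose that for each $t$, at most $w$ of the letters $v_1,\dots,v_t$ have a neighbour in $\Gamma(\Pi)$
among $v_{t+1},\dots,v_n$. Then $\inv(f)-\inv(g)\le 2nw$.
\end{lemm}

\begin{proof}
A permutation $\tau$ satisfies $\inv(\tau)\le\sum_i|\tau(i)-i|$, see \cite{diaconis}. Hence
\[
  \inv(f)-\inv(g)\le\inv(fg^{-1})\le\sum_s|f(s)-g(s)|=2\sum_{t=1}^{n-1}\#\{s:f(s)\le t<g(s)\}.
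\]
The last equality holds because $f$ and $g$ each take $t$ values that are at most $t$.

Fix $t$, and call a class \emph{mixed} if it meets both $L=\{v_1,\dots,v_t\}$ and its complement.
We have $f(s)\le t<g(s)$ exactly when step $s$ merges two mixed classes or makes a mixed class disappear.
These are the steps where the number of mixed classes drops by one. This number is zero at both ends of the chain.
It rises, by one, only when a class inside $L$ merges with a class outside $L$. The edge of such a step joins $L$ to
its complement. Different such steps give different endpoints in $L$, since a letter of a mixed class never
returns to an unmixed one. So there are at most $w$ rises, and at most $w$ drops.
\end{proof}

\begin{prop}\label{upper}
In types $A_n$ and $B_n$, we have $\diam H(W)\le\binom n2+31\,n^{3/2}$.
\end{prop}

\begin{proof}
Given $\Pi$ and $\Omega$, choose $v$ by Lemma~\ref{planar}. Lemmas~\ref{sort} and~\ref{reverse} give
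\[
  d(\Pi,\Pi_v)+d(\Pi,\Pi_{\bar v})\le\binom n2+31\,n^{3/2},
\]
and the same for $\Omega$. So the route from $\Pi$ to $\Omega$ through $\Pi_v$, or the one through $\Pi_{\bar v}$, is short
enough.
\end{proof}

\section{Detours between opposite flags}
\label{secflags}

Let $X$ and $Y$ be opposite flags of an $n$-dimensional space $V$. Choose a basis such that
$X_t=\langle\ell_1,\dots,\ell_t\rangle$ and $Y_{n-t}=\langle\ell_{t+1},\dots,\ell_n\rangle$,
and let $\varphi_1,\dots,\varphi_n$ be the dual basis. Fix a subspace $Z$ of dimension $r$.

\begin{defi}
For $J\subset[n]$, let $\rho(J)$ be the rank of the linear forms $\varphi_j$, $j\in J$, restricted to $Z$.
For an interval $J=[a,b]$, let
\begin{gather*}
  \lambda^+(J)=\rho([a,n])-\rho([b+1,n]),\qquad \lambda^-(J)=\rho([1,b])-\rho([1,a-1]),\\
  \kappa(J)=\max\big(0,\ \rho(J)-\lambda^+(J)-\lambda^-(J)\big).
\end{gather*}
\end{defi}

\begin{prop}\label{detour}
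If $F$ is a complete flag containing $Z$, and $\mathcal J$ is a family of disjoint intervals of $[n]$, then
\[
  \delta(X,F)+\delta(F,Y)\ \ge\ \binom n2+\frac12\sum_{J\in\mathcal J}\kappa(J)^2 .
\]
\end{prop}

We need some notation and two lemmas. Let $I$ be the set of largest indices of supports of nonzero vectors of $Z$, in the
basis $(\ell_i)$. Let $I'$ be the set of smallest indices. Both have $r$ elements, and
\begin{equation}\label{lambda}
  \lambda^+(J)=|I\cap J|,\qquad\lambda^-(J)=|I'\cap J|.
\end{equation}
A basis of $Z$ adapted to both $X$ and $Y$ gives a bijection $\beta:I\to I'$: for each $i\in I$, there is one basis
vector whose support starts at $\beta(i)$ and ends at $i$. In the same way, the annihilator $Z^\perp$ has a basis
$(\psi_i)_{i\notin I}$ such that the support of $\psi_i$, in the basis $(\varphi_j)$, starts at $i$ and ends at
$\alpha(i)$, where $\alpha:[n]\setminus I\to[n]\setminus I'$ is a bijection.

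The elements of $Z^\perp$ supported in an interval $K$ are spanned by the $\psi_i$ supported in $K$. Therefore
\begin{equation}\label{rank}
  \rho(K)=|K|-\#\{i\in K\setminus I\,:\,\alpha(i)\in K\}.
\end{equation}
A \emph{crossing} is a pair $(i,j)$ of elements outside $I$ with $i<j\le\alpha(i)<\alpha(j)$.
The next lemma is modelled on the dimension formula for positroid cells \cite{postnikov,corteel,knutson}.
We give a direct proof.

\begin{lemm}\label{cross1}
The quantity $\delta(X,F)+\delta(F,Y)-\binom n2$ is at least the number of crossings.
\end{lemm}

\begin{proof}
Write $X'$ and $X''$ for the flags induced by $X$ on $Z$ and on $V/Z$, and similarly for $Y$ and $F$.
Counting pairs in a common adapted basis gives
\begin{align*}
  \delta(X,F)&=\sum_{i\in I}i-\binom{r+1}2+\delta(X',F')+\delta(X'',F''),\\
  \delta(Y,F)&=\sum_{i\in I'}(n+1-i)-\binom{r+1}2+\delta(Y',F')+\delta(Y'',F'').
\end{align*}
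Moreover, $\delta(X',Y')=\binom r2-\inv(\beta)$ and, by duality, $\delta(X'',Y'')=\binom{n-r}2-\inv(\alpha)$.
The triangle inequality in $Z$ and in $V/Z$ now gives
\[
  \delta(X,F)+\delta(F,Y)-\binom n2\ \ge\ N-\inv(\alpha)-\inv(\beta),
\]
where
\[
  N=\sum_{i\in I}i-\sum_{i\in I'}i=\sum_{i\notin I}(\alpha(i)-i).
\]

So $N$ counts the pairs $(i,j)$ with $i\notin I$ and $i<j\le\alpha(i)$. Those with $j\notin I$ are the inversions of $\alpha$
and the crossings. For a fixed $j\in I$, the number of pairs is
\[
  |I'\cap[1,j-1]|-|I\cap[1,j-1]|=\#\{k\in I\,:\,\beta(k)<j\le k\}.
\]
As $\beta(j)\le j$, this is at least the number of $k\in I$ with $k>j$ and $\beta(k)<\beta(j)$.
So the pairs with $j\in I$ are at least $\inv(\beta)$ in number.
\end{proof}

\begin{lemm}\label{cross2}
For each interval $J$, at least $\frac12\kappa(J)^2$ crossings $(i,j)$ have $j\in J$.
\end{lemm}

\begin{proof}
Let $b=\max J$. By \eqref{lambda} and \eqref{rank}, exactly $m=\rho(J)-\lambda^+(J)$ elements $j\in J\setminus I$ satisfy
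$\alpha(j)>b$. Let $j$ be the $p$th of them from the right, and $K=[j,b]$. Then $\rho(K)\ge p$ by \eqref{rank}.

Again by \eqref{rank}, $\rho(K)$ is the number of elements of $K$ that are not of the form $\alpha(i)$ with $i\in K$.
At most $\lambda^-(J)$ of these are in $I'$. Each of the others is $\alpha(i)$ for some $i<j$, and gives a crossing $(i,j)$.
So the number of crossings is at least $\sum_{p=1}^m\max(0,p-\lambda^-(J))\ge\frac12\kappa(J)^2$.
\end{proof}

Proposition~\ref{detour} follows from the two lemmas.

\section{Two distant chains in type $A$}
\label{secpair}

Throughout this section, $q$ is a large even integer and $n+1=4q^2+5q$. Our goal is the following.

\begin{prop}\label{lower}
There is a constant $c_1>0$ such that $\diam H(A_n)\ge\binom n2+c_1q^3$ for all large even $q$.
\end{prop}

We build a red tree and a blue tree, each of which begins with a long ladder. The two ladders cross,
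so a path between the two chains meets a partition with almost no rung as a block. Such a partition
will be cut by many long families of the forms $\varphi_t$, and then Proposition~\ref{detour} applies.

\subsection{The two trees}

\begin{defi}
A \emph{panel} has letters $u_{s,k}$ and $v_{s,k}$, for $1\le s\le q+1$ and $k\in\mathbb Z/q\mathbb Z$.
The pair $\{u_{s,k},v_{s,k}\}$ is the \emph{cell} $(s,k)$, and $s$ is its \emph{level}. The edges of the first colour are:
\begin{itemize}
 \item the \emph{rungs} $u_{s,k}v_{s,k}$, for $1\le s\le q+1$,
 \item the \emph{$u$-rails} $u_{s,k}u_{s+1,k}$, for $1\le s\le q-1$.
\end{itemize}
The edges of the second colour are:
\begin{itemize}
 \item the \emph{$v$-rails} $v_{s,k}v_{s+1,k}$, for $1\le s\le q$,
 \item the \emph{slants} $v_{s,k}u_{s+1,k+1}$, for $1\le s\le q-1$,
 \item the \emph{bottom edges} $v_{1,k}u_{1,k+1}$, for $1\le k\le q-1$.
\end{itemize}
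A rail or slant between the levels $s$ and $s+1$ is said to lie in \emph{gap} $s$.
\end{defi}

Let $U_k$ be the word $u_{1,k}\cdots u_{q+1,k}$, define $V_k$ likewise, and denote reversal by a bar. We arrange
the letters of a panel in two words:
\[
  P=\bar V_1U_2\,\bar V_3U_4\cdots\bar V_{q-1}U_q,\qquad Q=\bar U_1V_2\,\bar U_3V_4\cdots\bar U_{q-1}V_q .
\]
The $q$ letters of level $q+1$ in $P$ are the \emph{terminals}. There is one in each cell of this level.

Take two panels $A$ and $B$. The first colour is red in $A$ and blue in $B$, and the second colour is the other one.
Take $q$ more letters, forming a word $D=d_1\cdots d_q$. Place all $n+1$ letters on a circle in the order
\[
  P_A,\ \ D,\ \ P_B,\ \ \bar Q_A,\ \ \bar Q_B .
\]
Counting terminals from the right, join $d_i$ to the $i$th terminal of $P_A$ by a blue edge, and to the $i$th terminal of
$P_B$ by a red edge.

\begin{lemm}
The edges of each colour form a noncrossing forest.
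\end{lemm}

\begin{proof}
Rails join consecutive letters, so they cross nothing. The rungs of a panel join the $i$th letter of $P$ to the $i$th
letter of $Q$, so they are parallel.

For fixed $k$, the slants and the bottom edge between $V_k$ and $U_{k+1}$ are nested. They lie in the factor
$\bar V_kU_{k+1}$ of $P$ if $k$ is odd, and in the factor $V_k\bar U_{k+1}$ of $Q$ if $k<q$ is even. For $k=q$, they join
the two end factors of $Q$ and enclose all the others. None of these edges passes over a terminal.
The edges at $D$ of each colour are nested too. Apart from the rungs of $A$ and the rails, every red edge lies in the
arc $DP_B$ or in the arc $\bar Q_B$, so it does not cross a rung of $A$. The argument for blue is symmetric.

The first colour of a panel consists of paths of $u$-rails with pendant rungs, and of isolated rungs.
The second colour consists of paths of $v$-rails with pendant slants and bottom edges.
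The edges at $D$ are pendant in each colour. So there is no cycle.
\end{proof}

By adding sides of the polygon, we extend the two forests to noncrossing spanning trees $T_{\rm red}$ and
$T_{\rm blue}$. Edges of different colours are regarded as distinct, even if they have the same ends.

\subsection{The two chains}

For $1\le s\le q-1$, gap $s$ has \emph{type} $1$ if $s\equiv1\pmod 6$, type $3$ if $s\equiv0\pmod 6$, and type $2$
otherwise.

\begin{defi}
For $1\le j\le q$ and $0\le i\le3$, the graph $G(j,i)$ consists of:
\begin{itemize}
 \item in $A$: the bottom edges, the slants, the rungs of level $q+1$ or at most $j$, and the $v$-rails in the gaps $s\ge j$;
 \item in $B$: the rungs, the $v$-rails in gap $q$, the slants in the gaps of type at most $i$, and the $u$-rails
       in the gaps of type greater than $i$;
 \item the $2q$ edges at $D$.
\end{itemize}
The graph $G'(j,i)$ is defined in the same way with $A$ and $B$ exchanged.
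\end{defi}

These graphs are spanning trees. Indeed, in $G(j,i)$ the first level of $A$ is a path, and each further level of $A$ hangs
on the previous one. The panel $B$ falls into $q$ trees, each with one cell in each level, and each attached to $A$
through $D$.

Choose $1=j_0<j_1<j_2<j_3<j_4=q$ with $j_{i+1}-j_i\ge q/5$, and consider the sequence
\[
  T_{\rm blue},\quad G(j_0,0),G(j_0+1,0),\dots,G(j_1,0),\quad G(j_1,1),\dots,G(j_2,1),\quad\dots,\quad G(j_4,3).
\]
Continue it with the corresponding trees $G'$ in reverse order, and end with $T_{\rm red}$. From each tree to the next,
only red edges are added and only blue edges are removed. For example, $G'(q,3)$ is obtained from $G(q,3)$
by trading the bottom edges of $A$ for those of $B$.

Each such passage can be split into single exchanges: add an edge of the next tree, and remove an edge of the resulting
cycle that is not in the next tree. We obtain spanning trees
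\[
  T_{\rm blue}=G_0,\ G_1,\ \dots,\ G_n=T_{\rm red},
\]
where $G_t$ has $t$ red edges. Let $\pi_t$ and $\omega_{n-t}$ be the partitions into connected components
given by the red edges and by the blue edges of $G_t$. This defines two chains $\Pi$ and $\Omega$.

As each $G_t$ is a spanning tree, the flags $X$ of $\Pi$ and $Y$ of $\Omega$ are opposite. In the notation of
Section~\ref{secflags}, the forms $\varphi_{s+1},\dots,\varphi_t$ span the annihilator of $X_s+Y_{n-t}$.
This is the space of functions on the letters that are constant on each component of $G_s\cap G_t$, modulo constants.

\begin{defi}
For $j_i\le j<j_{i+1}$, the \emph{sweep} $J_j\subset[n]$ is the interval of indices of the $q$ exchanges leading from
$G(j,i)$ to $G(j+1,i)$. We say that it belongs to \emph{stage} $i$. The forest $G(j,i)\cap G(j+1,i)$ has $q+1$
components: the \emph{base}, which contains the first level of $A$, and $q$ \emph{wires}.
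\end{defi}

Within $A$, a wire consists of the letters $v_{s,k}$ with $j<s\le q$, the letters $u_{s+1,k+1}$ with $j<s<q$, and the cell $(q+1,k)$,
for some $k$. It continues through $D$ into $B$. We give it the \emph{number} $k'$ if it contains the cell $(q+1,k')$ of $B$.
The following facts are read from the definitions.
\begin{itemize}
 \item[(W1)] The forms $\varphi_t$ with $t\in J_j$ span the same space as the indicator functions of the wires.
 \item[(W2)] In stage $i$, the cell $(s,k)$ of $B$ with $s\le q$ lies in wire number $k+\nu_i(s)$ modulo $q$, where $\nu_i(s)$ counts the gaps
   of type at most $i$ in $[s,q-1]$. Any letter outside these cells lies either in the base or in a wire whose number
   does not depend on the sweep.
 \item[(W3)] If $J_j$ and $J_{j+1}$ are in the same stage, each wire of $J_{j+1}$ is obtained from the wire of $J_j$ with
   the same number by removing two letters $v_{j+1,k}$ and $u_{j+2,k+1}$ of $A$.
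\end{itemize}
The trees $G'$ give a second family of sweeps, with the same properties and the panels exchanged.

\subsection{An unavoidable partition}

Let $\varepsilon=10^{-10}$ and $r=\lfloor\varepsilon q^2\rfloor$.

\begin{lemm}\label{transition}
Every path from $\Pi$ to $\Omega$ in $H(A_n)$ visits a chain whose element of rank $r$ has at most three blocks equal to a cell.
\end{lemm}

\begin{proof}
For a noncrossing partition $\pi$, let $a(\pi)$ be the number of blocks meeting both $P_A$ and $Q_A$. Define $b(\pi)$ in the
same way with $P_B$ and $Q_B$. Any chord from $P_A$ to $Q_A$ crosses any chord from $P_B$ to $Q_B$. So $a(\pi)\ge2$ implies
$b(\pi)=0$, and $b(\pi)\ge2$ implies $a(\pi)=0$.

The tree $G(1,0)$ has $4q$ red edges, and stage $0$ then adds at least $q^2/5$ rungs of $A$. Since $4q\le r\le q^2/5$,
the cells of the first level of $A$ are blocks of $\pi_r$, and $a(\pi_r)\ge q$. Symmetrically $b(\omega_r)\ge q$,
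so $a(\omega_r)=0$.

The elements of rank $r$ of two adjacent chains are equal or cover a common partition, and merging two blocks changes $a$ by at most $1$.
So $a$ changes by at most $2$ along an edge, and some element $\zeta$ of rank $r$ on the path has $a(\zeta)\in\{2,3\}$.
Then $b(\zeta)=0$. A block equal to a cell is counted by $a$ or by $b$, whence the result.
\end{proof}

Fix such a partition $\zeta$, and let $Z$ be its subspace. Call a letter of a panel \emph{active} if its level is at most
$q-6$ and its block in $\zeta$ contains a letter outside its cell. For each active letter $p$, choose such a letter $p'$.
At least $r$ letters are not singletons of $\zeta$, and at most $29q+6$ of those fail to be active.

A letter is \emph{special} if its level is $3$, $4$ or $5$ modulo $6$. For an active special letter, both
neighbouring gaps have type $2$. We say that stage $i$ \emph{separates} an active letter $p$ of $B$ if $p'$ is outside the
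wire of $p$ in every sweep of this stage.

\begin{lemm}\label{separate}
Each active letter of $B$ is separated by at least one stage, and by at least two if it is special.
If the letters separated by stage $i$ lie in $m$ different wires, then $\rho(J)\ge m/2$ for each sweep $J$ of stage $i$.
\end{lemm}

\begin{proof}
Let $p$ be in the cell $(s,k)$. Since $s\le q-6$, the numbers $\nu_0(s),\dots,\nu_3(s)$ are distinct modulo $q$.
If $p'$ is not in a cell of $B$ of level at most $q$, then (W2) shows that three stages separate $p$.

Suppose now that $p'$ is in the cell $(s',k')$ of $B$, with $s'\le q$. If $s'=s$, all stages separate $p$. Otherwise,
let $\mu_i$ be the number of gaps of type at most $i$ between the two levels. Then
\[
  0=\mu_0\le\mu_1\le\mu_2\le\mu_3=|s-s'|<q .
\]
By (W2), the stages that do not separate $p$ all have the same $\mu_i$. We always have $\mu_0<\mu_3$, and
we have $\mu_1<\mu_2$ if $p$ is special. This proves the first claim.

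For the second one, contract the base and each wire to a vertex. The pairs $\{p,p'\}$ separated by stage $i$ give a graph without loops
that has at least $m$ non-isolated vertices. A spanning forest of this graph has at least $m/2$ edges. By (W1), the corresponding
vectors $e_p-e_{p'}$ of $Z$ show that $\rho(J)\ge m/2$.
\end{proof}

\begin{lemm}\label{many}
There is a family $\mathcal J$ of at most $q$ sweeps such that $\sum_{J\in\mathcal J}\kappa(J)\ge10^{-14}q^2$.
\end{lemm}

\begin{proof}
We distinguish two cases. In each of them we may exchange the panels, by using the second family of sweeps.

Suppose first that one panel, say $B$, has at least $\varepsilon^{3/2}q^2$ active special letters. By Lemma~\ref{separate},
there are two stages $i<i'$ that both separate at least one sixth of them. The function $\nu_{i'}-\nu_i$ has values
in $[0,q-1]$, and it takes each value on at most $6$ levels. So by (W2), at most $12$ active letters of $B$ have
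prescribed wire numbers in both stages. It follows that, in one of the two stages, the separated letters lie in at least
\[
  \sqrt{\varepsilon^{3/2}q^2/72}\ \ge\ \varepsilon^{3/4}q/9
\]
wires. Let $\mathcal J$ be the set of sweeps of this stage. By \eqref{lambda}, we have
$\sum_{J\in\mathcal J}(\lambda^+(J)+\lambda^-(J))\le 2r$. Hence
\[
  \sum_{J\in\mathcal J}\kappa(J)\ \ge\ \frac q5\cdot\frac{\varepsilon^{3/4}q}{18}-2\varepsilon q^2\ \ge\ 10^{-10}q^2 .
\]

Suppose now that each panel has fewer than $\varepsilon^{3/2}q^2$ active special letters. One panel, say $B$, has at least
$\varepsilon q^2/3$ active letters, and some stage separates a quarter of them. A wire contains at most $2q$ of these letters.
So Lemma~\ref{separate} gives $\rho(J)\ge\varepsilon q/48$ for each sweep $J$ of this stage.

Let $\mathcal J$ be the set of sweeps $J_j$ such that $j\equiv3\pmod6$, $j+2\le q-6$, and $J_{j-1},J_j,J_{j+1}$ all belong to this stage.
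There are at least $q/40$ of them. By submodularity of the rank,
\[
  \lambda^+(J_j)\le\rho(J_j\cup J_{j+1})-\rho(J_{j+1}).
\]
The indicator function of a singleton of $\zeta$ vanishes on $Z$. So by (W1) and (W3), the right-hand side is at most
the number of letters $v_{j+1,k}$ and $u_{j+2,k}$ of $A$ that are not singletons of $\zeta$. In the same way,
$\lambda^-(J_j)$ is at most the number of letters $v_{j,k}$ and $u_{j+1,k}$ of $A$ that are not singletons.

All these letters are special, and none is counted twice as $J_j$ runs through $\mathcal J$. At most $6$ of them are not active. Hence
\[
  \sum_{J\in\mathcal J}\kappa(J)\ \ge\ \frac q{40}\cdot\frac{\varepsilon q}{48}-\varepsilon^{3/2}q^2-6\ \ge\ 10^{-14}q^2 .
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Take a shortest path from $\Pi$ to $\Omega$, and let $F$ be the flag of the chain given by Lemma~\ref{transition}.
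By \eqref{building}, Proposition~\ref{detour}, Lemma~\ref{many} and the Cauchy--Schwarz inequality,
\[
  d(\Pi,\Omega)\ \ge\ \delta(X,F)+\delta(F,Y)\ \ge\ \binom n2+\frac{(10^{-14}q^2)^2}{2q}.\qedhere
\]
\end{proof}

\appendix

\section{The other ranks and types}
\label{appen}

We complete the proof of Theorem~\ref{main}. The lower bounds rely on three order-preserving maps $\theta$, each of which
goes to a lattice whose rank is smaller by one. In each case, $\theta$ sends a chain $\Pi$ to a chain $\theta(\Pi)$ with one
element repeated, say $\theta(\pi_{k-1})=\theta(\pi_k)$ with $k=k(\Pi)$.

Consider an edge of the Hurwitz graph that changes $\pi_i$. If $k(\Pi)\in\{i,i+1\}$, then $\theta(\Pi)$ is unchanged
and $k(\Pi)$ stays in $\{i,i+1\}$. Otherwise, $k(\Pi)$ is unchanged and at most one element of $\theta(\Pi)$ changes. So
\begin{equation}\label{project}
  d(\Pi,\Omega)\ \ge\ d(\theta(\Pi),\theta(\Omega))+|k(\Pi)-k(\Omega)| .
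\end{equation}

\subsection{Type $A_n$}

Let $\theta$ delete the letter $n$. A chain of type $A_{n-1}$ can be lifted with $k=n$, by keeping $n$ a singleton until the last step.
It can also be lifted with $k=1$, by joining $n$ to $n-1$ at the first step. By \eqref{project},
\[
  \diam H(A_n)\ge\diam H(A_{n-1})+n-1 .
\]
So $\diam H(A_n)-\binom n2$ is a weakly increasing function of $n$. Apply Proposition~\ref{lower} with the largest even
$q$ such that $4q^2+5q\le n+1$. Together with Proposition~\ref{upper}, this proves the theorem in type $A$.

\subsection{Type $B_n$}

Let $\theta$ forget the signs. On factorizations, it deletes the unique short reflection and leaves a factorization of an $n$-cycle into
$n-1$ transpositions. Each of the latter is obtained, by appending the factor $(n,-n)$.
So $\diam H(B_n)\ge\diam H(A_{n-1})$. As $\binom n2-\binom{n-1}2<n$, the lower bound follows.
The upper bound is Proposition~\ref{upper}.

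\subsection{Type $D_n$}

We take $c=c'\,(n,-n)$, where $c'$ is the Coxeter element of type $B_{n-1}$. Given a chain of type $B_{n-1}$, replace its
short reflection $(j,-j)$ with the two commuting reflections $(j,n)(-j,-n)$ and $(j,-n)(-j,n)$, in either order.
This gives a chain of type $D_n$, which we call a \emph{lift}.

In the model of Athanasiadis and Reiner \cite{athanasiadis}, deleting the letters $\pm n$ is an order-preserving map
$\theta:NC(D_n)\to NC(B_{n-1})$. It keeps the rank when $n$ is a singleton, and lowers it by one otherwise.
It sends a lift to the original chain. So $\diam H(D_n)\ge\diam H(B_{n-1})$, which gives the lower bound.

For the upper bound, we need two lemmas.

\begin{lemm}\label{tolift}
Every chain of type $D_n$ is at distance at most $n$ from a lift.
\end{lemm}

\begin{proof}
Forgetting signs, the factors become $n$ transpositions whose product fixes $n$. The factors generate $W$, by Hurwitz
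transitivity. So these transpositions are the edges of a connected multigraph on $[n]$, which has exactly one cycle.

Let $t$ be the leftmost factor that moves $n$, and $u$ the next factor. If $u$ fixes $n$, use the move $(t,u)\to(u,utu)$.
If $u$ moves $n$ and its transposition differs from that of $t$, use the move $(t,u)\to(tut,t)$.
In both cases the leftmost factor that moves $n$ advances by one position. It cannot reach the last position, as
the product of the transpositions fixes $n$. So we arrive at two consecutive factors with the same transposition $(j,n)$.
They are distinct, so they are the pair used in a lift.

The transpositions to the right of this pair have a product fixing $n$. If one of them moved $n$, the same procedure would
create a second double edge, hence a second cycle. So no other factor moves $n$, and we have a lift.
\end{proof}

Call an edge of $H(B_m)$ \emph{short} if the short reflection is one of the two factors that it changes.

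\begin{lemm}\label{short}
In type $B_m$, each path constructed in Lemma~\ref{sort} has at most $2m$ short edges.
\end{lemm}

\begin{proof}
Let $z_j$ be the first rank at which $\sigma_0,\dots,\sigma_j$ has a zero block, just before $v_j$ is isolated.
Then $z_{j-1}\ge z_j-1$, and $z_1=1$. The edge that replaces $\sigma_i$ is short exactly when $\sigma_{i+1}$ has a zero block and
$\sigma_i^-$ has none. This implies $z_j-1\le i\le z_{j-1}$. So the number of short edges is at most
$\sum_{j=2}^m(z_{j-1}-z_j+2)\le2m$.
\end{proof}

An edge of $H(B_{n-1})$ that is not short lifts to an edge of $H(D_n)$. A short edge consists of at most two Hurwitz moves,
each passing a reflection across the short one, and each of these lifts to two moves. The two lifts of a chain are
adjacent. So Lemmas~\ref{tolift} and~\ref{short}, applied to the route of Proposition~\ref{upper}, give for $n\ge4$:
\[
  \diam H(D_n)\ \le\ \binom{n-1}2+31\,n^{3/2}+12n+1+2n\ \le\ \binom n2+38\,n^{3/2}.
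\]
This ends the proof of Theorem~\ref{main}.

\end{document}
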